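\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A partition of unity proof of the Hezari--Sogge nodal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In this note we give an elementary proof of the following theorem of Hezari and Sogge~\cite{HS}. The idea is to use a partition of unity, at the scale of the wavelength, all of whose members are orthogonal to the eigenfunction.

\begin{theorem}\label{thm}
Suppose that $(M,g)$ is a smooth closed Riemannian $n$-manifold, that $\lambda\ge1$, and that $e_\lambda$ is a real solution of $-\Delta_g e_\lambda=\lambda e_\lambda$ with $\|e_\lambda\|_2=1$. Write $Z_\lambda$ for its zero set and $|Z_\lambda|$ for the $(n-1)$-dimensional Hausdorff measure of this set. Then
\begin{equation}\label{main}
\lambda^{\frac12}\Bigl(\,\int_M|e_\lambda|\,dV_g\Bigr)^2\lesssim |Z_\lambda|,
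\end{equation}
and hence
\begin{equation}\label{power}
\lambda^{\frac{3-n}4}\lesssim |Z_\lambda|.
\end{equation}
The implied constants depend only on $(M,g)$.
\end{theorem}

What is new here is the proof of \eqref{main}, which is self-contained. We pass from \eqref{main} to \eqref{power} just as in \cite{HS}, by inserting the bound $\|e_\lambda\|_1\gtrsim\lambda^{\frac{1-n}8}$ of Sogge and Zelditch~\cite{SZ}. For $n=1$ this bound is clear, since the eigenfunctions are sinusoids. For $n\ge2$ it comes from H\"older's inequality, $1\le\|e_\lambda\|_1^{p-2}\|e_\lambda\|_p^p$, and Sogge's estimate~\cite{S}, which says that $\|e_\lambda\|_p^p\lesssim\lambda^{(n-1)(p-2)/8}$ for $p=\frac{2(n+1)}{n-1}$.

Colding and Minicozzi~\cite{CM} were the first to prove \eqref{power}, and other proofs of it are in \cite{SZ2} and \cite{St}. The sharp bound $|Z_\lambda|\gtrsim\lambda^{\frac12}$, conjectured by Yau, was obtained for surfaces by Br\"uning~\cite{B} and Yau, for analytic metrics by Donnelly and Fefferman~\cite{DF}, and in general by Logunov~\cite{Lo} (see \cite{W} for a new approach to its Euclidean local version). It implies Theorem~\ref{thm}, but lies much deeper.

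The proof of \eqref{main} in \cite{HS} combines an identity from \cite{SZ} with an energy estimate, namely
$$\lambda\int_M|e_\lambda|\,dV_g=2\int_{Z_\lambda}|\nabla_ge_\lambda|\,dS_g
\quad\text{and}\quad
\int_{Z_\lambda}|\nabla_ge_\lambda|^2\,dS_g\lesssim\lambda^{\frac32}.$$
The shortest earlier proof that we know is the variant written out by Ariturk~\cite{A}. There the energy estimate comes from integrating $\operatorname{div}(|\nabla_ge_\lambda|\nabla_ge_\lambda)$ over the nodal domains, an idea that we recall being attributed to Minicozzi. This needs the elliptic $H^2$ estimate and two applications of the Gauss--Green formula on domains with singular boundary, which \cite{A} justifies by unique continuation and the theorem of Hardt and Simon~\cite{HaS}. The argument below needs none of these, and neither of the two displayed facts. It estimates no derivative of $e_\lambda$ and assumes no regularity of $Z_\lambda$. The equation enters once, through an integration by parts on $M$.

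We share with \cite{DF} and \cite{CM} the use of a relative isoperimetric inequality at the scale $\lambda^{-\frac12}$. Those papers apply it on balls or cubes selected for their bounded doubling, after showing that each sign occupies a definite proportion of them. We apply it to every cube, so that neither step is required, and we need only its easy linear form, which we prove. That the positive and negative parts of $e_\lambda$ cancel at this scale is also the theme of the transport estimates in \cite{CMO}, where a signed spectral kernel is used, and in \cite{Mu}. Our argument is further related to the proofs of interpolation inequalities in \cite{Le} and \cite{CO}, in which a sign function is compared with its local averages.

\bigskip

We now prove \eqref{main}. We may suppose that $|Z_\lambda|<\infty$, so that $Z_\lambda$ has volume zero. Put $r=\lambda^{-\frac12}$, and take a smooth partition of unity $\{\phi_j\}$ on $M$, with $\phi_j$ supported in a coordinate cube $Q_j$ of side $2r$, such that
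$$|\phi_j|+r^2|\Delta_g\phi_j|\lesssim1
\quad\text{and}\quad
\sum_j\mathbf 1_{Q_j}\lesssim1.$$
For instance, fix finitely many charts onto $\mathbb R^n$, a subordinate partition of unity $\{\chi_\alpha\}$, and a function $\psi\in C_0^\infty((-1,1)^n)$ whose integer translates sum to one, and use the nonzero products $\chi_\alpha(x)\psi(x/r-m)$, $m\in\mathbb Z^n$. Since $r\le1$, the cubes stay in fixed compact subsets of the charts, where Riemannian and Euclidean volumes and Hausdorff measures are comparable.

Now set
$$k_j=\phi_j+\lambda^{-1}\Delta_g\phi_j.$$
These functions may change sign, but they satisfy
\begin{equation}\label{k}
|k_j|\lesssim\mathbf 1_{Q_j},\qquad \sum_jk_j=1,\qquad \int_Mk_j\,e_\lambda\,dV_g=0.
\end{equation}
The second property holds because $\Delta_g1=0$, and the third because $\Delta_g$ is symmetric and $e_\lambda+\lambda^{-1}\Delta_ge_\lambda=0$.

Let $E_j$ be whichever of the two sets $Q_j\cap\{\pm e_\lambda>0\}$ has the smaller Euclidean volume (either one, in case of a tie), and let $E=\bigcup_jE_j$. With the corresponding sign, $|e_\lambda|\pm e_\lambda$ equals $2|e_\lambda|$ on $E_j$ and vanishes on the rest of $Q_j$. So \eqref{k} and the bounded overlap of the cubes give
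\begin{equation}\label{mass}
\int_M|e_\lambda|\,dV_g=\sum_j\int_Mk_j\,\bigl(|e_\lambda|\pm e_\lambda\bigr)\,dV_g
\lesssim\int_E|e_\lambda|\,dV_g.
\end{equation}
By the Cauchy--Schwarz inequality, the last integral is at most $V_g(E)^{\frac12}$. Hence \eqref{main} follows from
\begin{equation}\label{vol}
V_g(E)\le\sum_jV_g(E_j)\lesssim r\sum_j|Z_\lambda\cap Q_j|\lesssim\lambda^{-\frac12}|Z_\lambda|.
\end{equation}

It remains to check the middle step of \eqref{vol}. This is the linear isoperimetric inequality in a cube, and we recall the standard path argument, using Euclidean measures. Let $\theta\le\frac12$ be the proportion of $Q_j$ occupied by $E_j$, and pick $x,y\in Q_j$ independently and uniformly. With probability $2\theta(1-\theta)\ge\theta$ the values $e_\lambda(x)$ and $e_\lambda(y)$ have opposite signs. In that event, the path from $x$ to $y$ that changes one coordinate at a time must meet $Z_\lambda\cap Q_j$. The $i$-th leg of this path projects along the $i$-th axis to the point $(y_1,\dots,y_{i-1},x_{i+1},\dots,x_n)$, which is uniformly distributed on a face of $Q_j$. Since projection does not increase Hausdorff measure, this leg meets $Z_\lambda$ with probability at most $(2r)^{1-n}|Z_\lambda\cap Q_j|$. Adding over the $n$ legs, we find that the volume of $E_j$ is
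$$(2r)^n\theta\le2nr\,|Z_\lambda\cap Q_j|,$$
as required. \qed

\medskip

\noindent{\bf Remarks:}
\begin{itemize}
\item Estimates \eqref{mass} and \eqref{vol} say more than \eqref{main}: a fixed fraction of the $L^1$ mass of $e_\lambda$ lies in a set of volume $O(\lambda^{-\frac12}|Z_\lambda|)$. Using H\"older's inequality in place of Cauchy--Schwarz, we get
$$\lambda^{\frac12}\bigl(\|e_\lambda\|_1/\|e_\lambda\|_p\bigr)^{\frac p{p-1}}\le C_p\,|Z_\lambda|,\qquad 1<p<\infty.$$
The left side is nonincreasing in $p$, and $p=2$ is \eqref{main}. The transport estimates of \cite{CMO} and \cite{CF} together give the limiting case $p=\infty$.

\item Ellipticity played no role in the proof of \eqref{main}. Let $P$ be any differential operator on $M$ of order $d\ge1$, with smooth real coefficients, whose formal adjoint satisfies $P^*1=0$. Let $u$ be a continuous real weak solution of $Pu=\lambda u$ with $\lambda\ge1$ and $\|u\|_2=1$. If we take $r=\lambda^{-1/d}$ and $k_j=\phi_j-\lambda^{-1}P^*\phi_j$, with the same explicit $\phi_j$, then \eqref{k} holds for $u$. We conclude that $\lambda^{1/d}\|u\|_1^2\le C_P\,|\{u=0\}|$.
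\end{itemize}

\end{document}
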